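\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\DO}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[The finite defect problem on the ball]{The finite defect problem for the Bergman space of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

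\begin{abstract}
Let $M$ be a nonzero submodule of the Bergman space of the unit ball in $\C^d$, where $d\geq 2$. We prove that the defect operator of $M$ has finite rank if and only if $M$ has finite codimension. This settles the Bergman space version of Arveson's finite defect problem, with no assumption on the generators or the zeros of $M$. We also bound the codimension by a power of the rank, with the optimal exponent. The proof magnifies $M$ near a boundary point and applies to the limit the method that Le and Tikaradze developed for finite rank Berezin transforms of functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Beurling's theorem can be read as a statement about rank. If $P$ is the orthogonal projection onto a nonzero invariant subspace of the shift $S$ on the Hardy space of the disc, then $P-SPS^*$ has rank one. In \cite{Arv}, Arveson studied the corresponding defect operator for submodules of the Drury--Arveson space and found that several variables behave differently. He showed that, in two or more variables, a nonzero graded submodule whose defect operator has finite rank must have finite codimension. He asked whether the same is true of every submodule. This question makes sense on other spaces of holomorphic functions as well, and is known as the finite defect problem.

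On the Drury--Arveson space the answer is affirmative, by work of Guo \cite{Guo1}; see also Fang \cite{Fa}. Wang, Zhang and Zhu have recently treated infinitely many variables \cite{WZZ1} and vector-valued submodules for complete Pick kernels \cite{WZZ2}. In these settings the defect operator is positive. When it has finite rank, so do the commutators of the projection with the coordinate multipliers.

On the Hardy and Bergman spaces of the ball the defect operator is an alternating sum, and much less is known. Guo \cite{Guo2} took up the problem for both spaces, concentrating on submodules generated by polynomials. Chavan and Kumari \cite{CK} obtained an analogue of Arveson's theorem for graded submodules of a scale of spaces that contains both. On the Bergman space of the disc the operator was studied by Yang and Zhu \cite{YZ}, who called it the root operator. For general submodules there is a real obstruction. On the Hardy space, each nonconstant inner function generates a submodule of infinite codimension whose defect operator has rank one. To our knowledge, it has remained open whether the Bergman space in several variables has any nonzero submodule of infinite codimension and finite defect. Our goal is to show that it has none.

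We write $\B$ for the open unit ball of $\C^d$ and $dV$ for normalized volume measure on $\B$, and we put $\nu=d+1$. The Bergman space $A^2$ consists of the holomorphic functions in $L^2=L^2(\B,dV)$. Its reproducing kernel is
\[K_w(z)=K(z,w)=(1-\inner{z}{w})^{-\nu},\]
and $k_w=K_w/\|K_w\|$. Let $\Pol$ be the space of holomorphic polynomials, let $S_l$ be multiplication by $z_l$ on $A^2$, and let $f\otimes g$ be the operator $h\mapsto\inner{h}{g}f$. A \emph{submodule} is a closed subspace $M\subset A^2$ that is invariant under $S_1,\dots,S_d$. If $P_M$ is the orthogonal projection onto $M$, the \emph{defect operator} of $M$ is
\[D_M=(1-\Sigma)^{\nu}(P_M),\qquad\text{where}\quad \Sigma(X)=\sum_{l=1}^dS_lXS_l^*.\]
Our main result is the following.

\begin{theorem}\label{T:main}
Let $d\geq2$ and let $M$ be a nonzero submodule of $A^2$. Then $D_M$ has finite rank if and only if $M$ has finite codimension. In that case
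\[\codim M\leq(1+\rank D_M)^{d/(d-1)}.\]
\end{theorem}

The exponent cannot be lowered, and the equivalence fails for $d=1$; see Section \ref{S:examples}. We record two consequences. Here $T_f$ is the Toeplitz operator on $A^2$ with symbol $f$.

\begin{corollary}\label{C:main}
Let $d\geq 2$.

(a) Let $f_j,g_j$ be finitely many bounded holomorphic functions. If $\sum_jT_{f_j}T_{\bar g_j}$ is the orthogonal projection onto a nonzero submodule, then it differs from the identity by an operator of finite rank.

(b) If $M$ is generated by one nonzero function and $D_M$ has finite rank, then $M=A^2$.
\end{corollary}

We approach the problem through the Berezin transform, which we use in polarized form. For a bounded operator $X$ on $A^2$, put
\begin{equation}\label{E:Berezin}
B(X)(z,w)=\frac{\inner{XK_w}{K_z}}{K(z,w)}=\big\langle(1-\Sigma)^\nu(X)K_w,K_z\big\rangle.
\end{equation}
The second equality holds because $S_l^*K_w=\bar w_lK_w$. The \emph{rank} of a power series in $(z,\bar w)$ is the rank of its matrix of coefficients. By \eqref{E:Berezin}, $B(X)$ has the same rank as $(1-\Sigma)^\nu(X)$. The finite defect problem therefore takes the following form.

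\begin{question}
For which submodules $M$ does $B(P_M)$ have finite rank?
\end{question}

The corresponding question for Toeplitz operators was answered by Rao \cite{Rao} on the disc and studied by Le and Tikaradze \cite{LT} on the ball. The key idea of \cite{LT} is an identity that moves derivatives of the Berezin kernel from one variable to the other. It converts a symbol with finite rank Berezin transform into a distribution with finite rank moment matrix, and such a distribution has finite support.

A projection does not come with a symbol, so this idea cannot be applied to $P_M$ directly. We produce a symbol by passing to a limit at the boundary. Let $\varphi_a$ be the involutive automorphism of $\B$ that exchanges $0$ and $a$. The unitary operator $h\mapsto(h\circ\varphi_a)k_a$ carries $M$ onto a submodule $M_a$ of the same codimension, and
\begin{equation}\label{E:Mobius}
B(P_{M_a})(z,w)=B(P_M)(\varphi_a(z),\varphi_a(w)).
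\end{equation}
In particular, $\rank D_{M_a}=\rank D_M$. The limit is provided by the next theorem, which holds in every dimension.

\begin{theorem}\label{T:boundary}
Let $d\geq1$ and let $M$ be a nonzero submodule such that $B(P_M)$ has finite rank. Then there are points $a_n\in\B$ such that
\[B(P_{M_{a_n}})\longrightarrow1\quad\text{in } L^2(dV\times dV).\]
\end{theorem}

Functions in $M$ need not have boundary values, so this is not a consequence of Fatou's theorem. We prove it in Section \ref{S:boundary} by showing that the inner product of $M$ is described by a matrix kernel whose numerator is smooth up to the boundary.

In Section \ref{S:main} we take the projections onto $A^2\ominus M_{a_n}$, remove finitely many dominant directions, and rescale. On suitable ideals, the limit is given by a measure on the sphere up to an error of finite rank. The method of \cite{LT} then shows that the limit has finite rank. If $M$ has infinite codimension, a count of initial monomials shows that it has infinite rank. Both tools are prepared in Section \ref{S:forms}. Like \cite{LT}, we rely on the following extension of a theorem of Luecking \cite{Lue}.

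\begin{theorem}[Alexandrov--Rozenblum {\cite[Theorem 4.1]{AlR}}]\label{T:AR}
A compactly supported distribution $\mathcal F$ on $\C^d$ whose moment matrix $[\mathcal F(\xi^b\bar\xi^a)]_{a,b}$ has finite rank is supported on a finite set.
\end{theorem}

\section{Some results on forms with finite rank Berezin transform}\label{S:forms}

By a \emph{form} we mean a sesquilinear form $q$ on $\Pol$, linear in the first variable. Its rank is that of the matrix $[q(\xi^b,\xi^a)]_{a,b}$. Let $\tilde q$ be the linear functional on $\C[\xi,\bar\xi]$ determined by $\tilde q(g\bar h)=q(g,h)$. The Berezin transform of $q$ is the formal power series
\[B(q)(z,w)=\tilde q\Big(\frac{K(z,\xi)K(\xi,w)}{K(z,w)}\Big),\]
where $\tilde q$ acts on each Taylor coefficient in $(z,\bar w)$. If $q(g,h)=\inner{Xg}{h}$ for a bounded operator $X$, this is the Taylor series of $B(X)$.

Put $E=\sum_l\xi_l\partial_l$, $\bar E=\sum_l\bar\xi_l\bar\partial_l$ and $\Delta=\sum_l\partial_l\bar\partial_l$, and abbreviate $(E+j)(\bar E+j)$ to $|E+j|^2$. Following \cite{LT}, define
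\[\DO=(|E+d|^2-\Delta)\cdots(|E+1|^2-\Delta)(|E|^2-\Delta).\]
The next lemma is the first identity of \cite[Lemma 2.1]{LT} with $m=d$, polarized in $z$. Subscripts indicate the variable in which an operator acts.

\begin{lemma}[Le--Tikaradze]\label{L:LT}
For $z,w,\xi\in\B$,
\[\DO_\xi\Big\{\frac{1}{(1-\inner{z}{\xi})(1-\inner{\xi}{w})}\Big\}=(d!)^2E_z\bar E_w\Big\{\frac{K(z,\xi)K(\xi,w)}{K(z,w)}\Big\}.\]
\end{lemma}

Our symbols will live on the sphere, so we need to know how $\DO$ acts there.

\begin{lemma}\label{L:sphere}
Let $y=1-|\xi|^2$. For every $\chi\in C^\infty(\C^d)$,
\[\DO(y^\nu\chi)=(-1)^\nu(\nu!)^2\chi\quad\text{on }\partial\B.\]
\end{lemma}

\begin{proof}
For an integer $s\geq1$ we have
\[Ey^s=\bar Ey^s=sy^s-sy^{s-1},\qquad(|E|^2-\Delta)y^s=s(d-s)y^{s-1}+s^2y^s.\]
In $(|E|^2-\Delta)(y^s\chi)$, the terms with one derivative on each factor add up to $sy^s(E\chi+\bar E\chi)$. Hence
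\begin{equation}\label{E:indicial}
(|E+j|^2-\Delta)(y^s\chi)=y^{s-1}\big(s(d-s-2j)\chi+y\chi_1\big)
\end{equation}
with $\chi_1$ smooth. Apply this successively for $j=0,\dots,d$ with $s=\nu-j$. The constants that appear are $-(\nu-j)(j+1)$, and their product is $(-1)^\nu(\nu!)^2$.
\end{proof}

\begin{proposition}\label{P:support}
Let $q$ be a form such that $B(q)$ has finite rank. Let $p\in\Pol$ be nonzero and let $\mu$ be a finite positive measure on $\partial\B$. Suppose that the form
\[(g,h)\longmapsto q(pg,ph)-\int g\bar h\,d\mu\]
has finite rank. Then the support of $\mu$ lies in the union of a finite set and the zero set of $p$.
\end{proposition}

\begin{proof}
Write $B(q)=\sum\beta_{a,b}z^a\bar w^b$. Applying $\tilde q$ to the Taylor coefficients in Lemma \ref{L:LT} gives
\[\binom{|a|}{a}\binom{|b|}{b}\,\tilde q\big(\DO(\xi^b\bar\xi^a)\big)=(d!)^2|a|\,|b|\,\beta_{a,b}.\]
Thus the form $(g,h)\mapsto\tilde q(\DO(g\bar h))$ has finite rank.

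Each term of $\DO$ contains at most $\nu$ holomorphic and at most $\nu$ antiholomorphic derivatives. Therefore
\[\DO_p\phi=|p|^{-2}\DO(|p|^{2\nu+2}\phi)\]
defines a differential operator with polynomial coefficients. We may write $\DO_p(g\bar h)=\sum_iA_ig\cdot\overline{A_i'h}$ with finitely many linear maps $A_i,A_i'$ of $\Pol$ into itself. The form
\[(g,h)\longmapsto\tilde q\big(\DO(p^{\nu+1}g\cdot\overline{p^{\nu+1}h})\big)=\sum_iq(pA_ig,pA_i'h)\]
has finite rank. By hypothesis, it differs from $\int\DO_p(g\bar h)\,d\mu$ by a form of finite rank. So the compactly supported distribution $\mathcal F(\phi)=\int\DO_p\phi\,d\mu$ has a moment matrix of finite rank. By Theorem \ref{T:AR}, its support is a finite set $\Lambda$.

Let $\chi$ be a smooth function whose support is compact and misses both $\Lambda$ and the zero set of $p$. Lemma \ref{L:sphere} gives
\[0=\mathcal F(y^\nu|p|^{-2\nu}\chi)=(-1)^\nu(\nu!)^2\int\chi\,d\mu,\]
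which proves the proposition.
\end{proof}

We next consider sequences of positive operators, which need not be bounded. To avoid repeated passages to subsequences, we fix a free ultrafilter on the positive integers. In the rest of this section and in the proof of Theorem \ref{T:main}, limits in $n$ and the symbols $O$ and $o$ refer to this ultrafilter. Statements about $n$ are required to hold only on a set belonging to it.

For a sequence $X=(X_n)$ of positive operators on $A^2$, let $W(X)$ be the set of formal power series that are coefficientwise limits of functions $f_n\in A^2$ satisfying
\[f_n\otimes f_n\leq CX_n\]
for some constant $C$ independent of $n$. This is a vector space.

\begin{lemma}\label{L:range}
Let $X_n,Y_n$ be positive operators. Suppose that $X_n\leq CY_n+F_n$, where $F_n$ is self-adjoint of rank at most $r$. Then $\dim W(X)\leq\dim W(Y)+r$.
\end{lemma}

\begin{proof}
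Take $f^0,\dots,f^r\in W(X)$, with approximating sequences $f^i_n$. By Douglas's lemma \cite{Dou}, an inequality $f\otimes f\leq AA^*$ implies that $f=Au$ with $\|u\|\leq1$. We apply it to a multiple of the row operator $(Y_n^{1/2},|F_n|^{1/2})$ and obtain
\[f^i_n=Y_n^{1/2}u^i_n+h^i_n,\]
where $\|u_n^i\|=O(1)$ and $h_n^i$ lies in the range of $F_n$. Choose unit vectors $c_n\in\C^{r+1}$ with $\sum_ic_n^ih_n^i=0$, and let $c=\lim c_n$. Then $c\neq0$ and $\sum_ic^if^i\in W(Y)$. Hence $W(X)\cap W(Y)$ has codimension at most $r$ in $W(X)$.
\end{proof}

The next proposition is the only place in the proof of Theorem \ref{T:main} where we use that $d\geq2$.

\begin{proposition}\label{P:count}
Let $d\geq2$, and let $X_n=X_n'+X_n''$ with $X_n'$ and $X_n''$ positive. Suppose that the ranks of the $X_n'$ are bounded, that $\inner{X_n''p}{p}\to0$ for every $p\in\Pol$, and that $\rank B(X_n)\leq r$. Then
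\[\dim W(X)\leq r^{d/(d-1)}.\]
\end{proposition}

\begin{proof}
Put $Y_n=\sum_{i=0}^{\nu-1}\Sigma^i(X_n)$, and define $Y_n'$ and $Y_n''$ in the same way. The ranks of the $Y_n'$ are bounded. Since each $S_l^*$ maps $\Pol$ into itself, $\inner{Y_n''p}{p}\to0$ for all $p\in\Pol$, and so $W(Y'')=\{0\}$. By Lemma \ref{L:range}, the space $W=W(Y)$ is finite dimensional. It contains $W(X)$.

The operator $F_n=(-1)^\nu(1-\Sigma)^\nu(X_n)$ has rank at most $r$, and the binomial formula gives $\Sigma^\nu(X_n)\leq2^\nu Y_n+F_n$. Therefore
\[Y_n+\Sigma(Y_n)\leq(2^\nu+2)Y_n+F_n.\]
Both $W$ and $z_lW$ are contained in $W(Y+\Sigma(Y))$. Lemma \ref{L:range} now yields
\begin{equation}\label{E:almost}
\dim(W+z_lW)\leq\dim W+r,\qquad1\leq l\leq d.
\end{equation}

Order the monomials by degree and then lexicographically. Let $A\subset\Z_+^d$ be the set of exponents of the lowest monomials of the nonzero elements of $W$. Then $|A|=\dim W$. The corresponding set for $W+z_lW$ contains $A$ and its translate by the $l$-th unit vector. Each line in the $l$-th coordinate direction that meets $A$ contains a point of this translate lying outside $A$. By \eqref{E:almost}, the image $\pi_l(A)$ of $A$ under the projection that forgets the $l$-th coordinate has at most $r$ points. The Loomis--Whitney inequality $|A|^{d-1}\leq\prod_l|\pi_l(A)|$ of \cite{LW} finishes the proof.
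\end{proof}

\section{Finite rank Berezin transforms of projections}\label{S:boundary}

In this section we prove Theorem \ref{T:boundary}. Let $M\neq\{0\}$ be a submodule such that $G=B(P_M)$ has finite rank $r$. We shall often use the elementary inequalities
\begin{equation}\label{E:elementary}
|\xi-z|^2\leq2|1-\inner{\xi}{z}|,\qquad1-|z|^2\leq2|1-\inner{\xi}{z}|\leq4\qquad(\xi,z\in\B).
\end{equation}

The operator $D_M$ is self-adjoint and its range lies in $M$. By \eqref{E:Berezin},
\[G(z,w)=\Phi(z)J\Phi(w)^*,\]
where $\Phi=(\phi_1,\dots,\phi_r)$ is a row of nonzero elements of $M$ and $J$ is a diagonal matrix with entries $\pm1$. For $h\in A^2$, define the column of holomorphic functions
\[\T h(z)=J\int_\B\Phi(\xi)^*h(\xi)K(z,\xi)\,dV(\xi).\]
Since $GK$ is the reproducing kernel of $M$,
\begin{equation}\label{E:reproduce}
h=\Phi\,\T h\qquad(h\in M).
\end{equation}

Let $A^\infty$ be the ring of holomorphic functions on $\B$ whose derivatives of all orders are bounded. These functions extend smoothly to $\overline\B$, and they multiply $M$ into itself. Let $\alpha=(\alpha_1,\dots,\alpha_s)$ be a maximal subfamily of $\phi_1,\dots,\phi_r$ that is linearly independent over $A^\infty$. By maximality, there are a nonzero $b\in A^\infty$ and an $s\times r$ matrix $\Gamma$ over $A^\infty$ such that
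\begin{equation}\label{E:factor}
b\,\Phi=\alpha\,\Gamma.
\end{equation}
By independence,
\begin{equation}\label{E:syzygy}
\text{if } u\in(A^\infty)^r\text{ and }\Phi u=0,\text{ then }\Gamma u=0.
\end{equation}
For $w\in\B$, define two rows of elements of $M$ and an $s\times s$ matrix by
\[\Psi_w=\Phi J\,\Gamma(w)^*,\qquad\psi_w=\Psi_wK_w,\qquad H(z,w)=\Gamma(z)J\,\Gamma(w)^*.\]
The matrix $H$ is smooth on $\overline\B\times\overline\B$. It follows from the definitions that
\begin{equation}\label{E:pairing}
\int_\B\psi_z^*\,h\,dV=\Gamma(z)\,\T h(z)\qquad(h\in A^2).
\end{equation}

\begin{lemma}\label{L:smooth}
For each $z_0\in\B$, the entries of the $r\times s$ matrix $\T\psi_{z_0}$ belong to $A^\infty$.
\end{lemma}

\begin{proof}
Fix an index $j$ and a multi-index $\beta$. For $w\in\B$, put $h_w=\phi_j\,\bar\partial_w^\beta K_w\in M$. Up to sign and complex conjugation, the entries in the $j$-th row of $\partial^\beta(\T\psi_{z_0})(w)$ are the entries of $\int\psi_{z_0}^*h_w\,dV$. By \eqref{E:pairing}, it suffices to show that $\Gamma(z_0)\T h_w(z_0)$ is bounded as a function of $w$.

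Let $\Omega$ be an open ball about the origin, of radius less than one, that contains $z_0$. The estimates below are uniform in $z\in\Omega$ and $\xi,w\in\B$. Put $k=2(\nu+|\beta|)$. By \eqref{E:elementary},
\[|\xi-w|^k|h_w(\xi)|\leq C|\phi_j(\xi)|.\]
Taylor's formula in the variable $\xi$ gives
\[K(z,\xi)=\sum_{i=0}^{k-1}\binom{\nu+i-1}{i}\frac{\inner{z}{\xi-w}^i}{(1-\inner{z}{w})^{\nu+i}}+O(|\xi-w|^k).\]
We insert this in the definition of $\T h_w$. Since $|\Phi|\,|\phi_j|$ is integrable,
\begin{equation}\label{E:Taylor}
\T h_w(z)=(1-\inner{z}{w})^{-\nu-k}\,u_w(z)+O(1),
\end{equation}
where $u_w$ is a column of polynomials of degree at most $k$. On $\Omega$ we have $h_w=O(1)$, so \eqref{E:reproduce} and \eqref{E:Taylor} show that $\Phi u_w=O(1)$ there.

Consider the finite dimensional space of columns $u$ of polynomials of degree at most $k$. By \eqref{E:syzygy}, the linear map $u\mapsto\Gamma(z_0)u(z_0)$ vanishes on the null space of the seminorm $\sup_\Omega|\Phi u|$. Hence
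\[|\Gamma(z_0)u(z_0)|\leq C\sup_\Omega|\Phi u|,\]
with a constant that does not involve $w$. Thus $\Gamma(z_0)u_w(z_0)=O(1)$, and \eqref{E:Taylor} gives $\Gamma(z_0)\T h_w(z_0)=O(1)$.
\end{proof}

\begin{proposition}\label{P:Gram}
For $z,w\in\B$,
\[\int_\B\psi_z^*\psi_w\,dV=H(z,w)K(z,w).\]
In particular, $H(z,z)=\int_\B\Psi_z^*\Psi_z|k_z|^2\,dV$ is positive semidefinite.
\end{proposition}

\begin{proof}
By \eqref{E:reproduce}, $\Phi\big(\T\psi_w-J\Gamma(w)^*K_w\big)=0$. The matrix in parentheses has entries in $A^\infty$ by Lemma \ref{L:smooth}. So \eqref{E:syzygy} gives $\Gamma(z)\T\psi_w(z)=H(z,w)K(z,w)$. Now apply \eqref{E:pairing}.
\end{proof}

To measure the growth of $\Phi$, we put
\[\eta(z)=(1-|z|^2)\int_\B\frac{|\Phi(\xi)|^2}{|1-\inner{\xi}{z}|^{\nu}}\,dV(\xi).\]
Let $\sigma$ be normalized surface measure. By \cite[Proposition 1.4.10]{Ru},
\[\int_{\partial\B}|1-t\inner{\xi}{\zeta}|^{-\nu}d\sigma(\zeta)\leq C(1-t|\xi|)^{-1}\qquad(0\leq t<1).\]
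Dominated convergence therefore gives
\begin{equation}\label{E:eta}
\int_{\partial\B}\eta(t\zeta)\,d\sigma(\zeta)\leq C\int_\B|\Phi(\xi)|^2\frac{1-t}{1-t|\xi|}\,dV(\xi)\longrightarrow0\qquad(t\to1).
\end{equation}
Fix $t_n\to1$ such that $\eta(t_n\zeta)\to0$ for almost every $\zeta$. Call $\zeta\in\partial\B$ \emph{good} if $\eta(t_n\zeta)\to0$ and $b(\zeta)\neq0$. The boundary values of a nonzero bounded holomorphic function are nonzero almost everywhere, so the good points are dense in $\partial\B$.

\begin{lemma}\label{L:nonzero}
There is a good point $\zeta$ with $H(\zeta,\zeta)\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Then $H(\zeta,\zeta)=0$ on the whole sphere, so the estimate
\begin{equation}\label{E:order}
\tr H(z,z)\leq C(1-|z|^2)^k\qquad(z\in\B)
\end{equation}
holds for $k=1$. We show that if it holds for some $k$ with $1\leq k<\nu$, then it holds for $k+1$.

We first extend the estimate off the diagonal:
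\begin{equation}\label{E:offdiagonal}
\|H(\xi,z)\|\leq C|1-\inner{\xi}{z}|^k\qquad(\xi,z\in\B).
\end{equation}
Put $\delta=|1-\inner{\xi}{z}|$. We may assume that $k\delta\leq1$. For $0\leq j\leq k$, let $\xi_j=(1-j\delta)\xi$ and $z_j=(1-j\delta)z$. When $j\geq1$, both $1-|\xi_j|^2$ and $1-|z_j|^2$ are at least $\delta$, while $|1-\inner{\xi_j}{z_j}|\leq(2k+1)\delta$. Proposition \ref{P:Gram}, the Cauchy--Schwarz inequality and \eqref{E:order} give
\[\|H(\xi_j,z_j)\|\leq C\delta^\nu\delta^{k-\nu}=C\delta^k\qquad(1\leq j\leq k).\]
Since $H$ is smooth, the $k$-th difference $\sum_{j=0}^k(-1)^j\binom kjH(\xi_j,z_j)$ is also $O(\delta^k)$. This proves \eqref{E:offdiagonal}.

Now let $\zeta$ be good and let $z=t_n\zeta$ with $n$ large. We claim that
\[|\Psi_z(\xi)|\leq C_\zeta|\Phi(\xi)|\,|1-\inner{\xi}{z}|^k\qquad(\xi\in\B).\]
Near $\zeta$, where $|b|$ is bounded below, this follows from \eqref{E:offdiagonal} and the identity $b\Psi_z=\alpha H(\cdot,z)$. Away from $\zeta$ it holds because $|\Psi_z|\leq C|\Phi|$ and $|1-\inner{\xi}{z}|$ is bounded below. By Proposition \ref{P:Gram} and \eqref{E:elementary},
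\[\frac{\tr H(z,z)}{(1-|z|^2)^k}\leq C_\zeta\int_\B|\Phi(\xi)|^2\frac{(1-|z|^2)^{\nu-k}}{|1-\inner{\xi}{z}|^{2\nu-2k}}\,dV(\xi)\leq C_\zeta'\,\eta(z)\longrightarrow0.\]
The radial derivatives of $\tr H(z,z)$ of order less than $k$ vanish on the sphere by \eqref{E:order}. We have just shown that the one of order $k$ vanishes at the good points, and hence on the whole sphere. So \eqref{E:order} holds for $k+1$.

By induction, \eqref{E:order} holds for $k=\nu$. Together with \eqref{E:factor}, this gives
\[|b(z)|^2\|P_MK_z\|^2=\alpha(z)H(z,z)\alpha(z)^*K(z,z)\leq C|\Phi(z)|^2.\]
The right side is integrable, so multiplication by $b$ is a Hilbert--Schmidt operator on $M$. Its adjoint has the eigenvalue $\overline{b(z)}$ for each $z$ in the nonempty open set where $P_MK_z\neq0$. A compact operator has countable spectrum, so $b$ is a nonzero constant. Then $M$ is finite dimensional, which is impossible for a nonzero submodule.
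\end{proof}

\begin{proof}[Proof of Theorem \ref{T:boundary}]
Take $\zeta$ from Lemma \ref{L:nonzero}, and let $m\geq1$ be the rank of $H(\zeta,\zeta)$. Put $a_n=t_n\zeta$. We write $z$ for $a_n$ and $\delta$ for $1-|z|^2$. In this proof, norms and rank one operators refer to $L^2(\mu)$, where $d\mu=|k_z|^2dV$. By \eqref{E:Mobius} and a change of variables, we must show that the norm of $1-G$ in $L^2(\mu\times\mu)$ tends to zero.

Define the rows $A=\alpha/b(z)$ and $\Theta=\Phi-A\,\Gamma(z)$. By \eqref{E:factor},
\[b(z)\Theta=(b(z)-b)\Phi+\alpha(\Gamma-\Gamma(z)),\]
so $|\Theta(\xi)|\leq C|\xi-z|\,|\Phi(\xi)|$ for large $n$. It follows from \eqref{E:elementary} that
\begin{equation}\label{E:small}
\|\Theta\|^2+\delta\|A\|^2\leq C\eta(z)\longrightarrow0.
\end{equation}

Let $v_1,\dots,v_s$ be an orthonormal basis of eigenvectors of $H(z,z)$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_s\geq0$. Since $H(z,z)=H(\zeta,\zeta)+O(\delta)$, the numbers $\lambda_1,\dots,\lambda_m$ are bounded away from zero, and $\lambda_i=O(\delta)$ for $i>m$. Put $g_i=Av_i$ and $h_i=\Psi_zv_i$. By Proposition \ref{P:Gram}, the $h_i$ are orthogonal and $\|h_i\|^2=\lambda_i$. The identity $\Psi_z=AH(z,z)+\Theta J\Gamma(z)^*$ shows that $\|h_i-\lambda_ig_i\|\to0$.

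Let $\mathcal G$ be the integral operator on $L^2(\mu)$ with kernel $G$. Expanding the kernel $\Theta(\xi)J\Theta(\xi')^*$ and using \eqref{E:small}, we find that
\[\mathcal G=\sum_{i=1}^s\big(g_i\otimes h_i+h_i\otimes g_i-\lambda_i\,g_i\otimes g_i\big)+o(1)\]
in trace norm. For $i>m$ we have $\|g_i\|=o(\delta^{-1/2})$ and $\|h_i\|^2=\lambda_i=O(\delta)$, so the $i$-th term is $o(1)$. For $i\leq m$, the $i$-th term equals
\[\lambda_i^{-1}h_i\otimes h_i-\lambda_i^{-1}(h_i-\lambda_ig_i)\otimes(h_i-\lambda_ig_i)=\lambda_i^{-1}h_i\otimes h_i+o(1).\]
Thus $\mathcal G$ differs by $o(1)$ in trace norm from an orthogonal projection of rank $m$.

On the other hand, $G(\xi,\xi)=\|P_Mk_\xi\|_{A^2}^2\leq1$, so $\tr\mathcal G=\int G(\xi,\xi)\,d\mu\leq1$. Hence $m=1$, and
\[\iint|G|^2\,d\mu\,d\mu\longrightarrow1,\qquad\int\big(1-G(\xi,\xi)\big)\,d\mu(\xi)\longrightarrow0.\]
By \eqref{E:Mobius}, the function $\big(1-G(\varphi_z(\xi),\varphi_z(\xi))\big)K(\xi,\xi)$ is the diagonal of the reproducing kernel of $A^2\ominus M_z$. It is therefore nonnegative and subharmonic. Averaging it over $|\xi|<1/2$ gives
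\[0\leq1-G(z,z)\leq C\int\big(1-G(\xi,\xi)\big)\,d\mu(\xi)\longrightarrow0.\]
Finally, $\int\phi_j\,d\mu=\phi_j(z)$, so $\iint G\,d\mu\,d\mu=G(z,z)$. We conclude that
\[\iint|1-G|^2\,d\mu\,d\mu=1-2G(z,z)+\iint|G|^2\,d\mu\,d\mu\longrightarrow0.\qedhere\]
\end{proof}

\section{Submodules of finite defect}\label{S:main}

We first show that if $B(P_M)$ is close to $1$, then $A^2\ominus M$ is nearly invariant under multiplication by polynomials.

\begin{lemma}\label{L:commutator}
Let $M$ be a submodule, let $Q$ be the orthogonal projection of $L^2$ onto $A^2\ominus M$, and let $R=1-B(P_M)$. For $h\in\Pol$ and $g\in A^2\ominus M$,
\[\|Q(hg)-hg\|\leq C_h\,\|R\|_{L^2(dV\times dV)}^{1/(2\nu)}\,\|g\|,\]
where $C_h$ does not depend on $M$.
\end{lemma}

\begin{proof}
The projection $Q$ is the integral operator with kernel $RK$. Let $x$ be one of the $2d$ real coordinate functions, acting on $L^2$ by multiplication, and put $F(t)=e^{itx}Qe^{-itx}$ for $t\in\R$. Then $\|F(t)\|\leq1$. By \eqref{E:elementary}, the kernel of $F^{(2\nu)}(t)$ has modulus
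\[|x(z)-x(w)|^{2\nu}\,|R(z,w)K(z,w)|\leq2^\nu|R(z,w)|.\]
So $\|F^{(2\nu)}(t)\|\leq2^\nu\|R\|$. We apply the Landau--Kolmogorov inequality on $\R$,
\[\|f'\|_\infty\leq C_m\|f\|_\infty^{1-1/m}\|f^{(m)}\|_\infty^{1/m},\]
with $m=2\nu$ to the matrix coefficients of $F$. This gives $\|[x,Q]\|\leq C\|R\|^{1/(2\nu)}$. The Leibniz rule extends the estimate to the commutator of $Q$ with any polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $M$ has finite codimension, and let $Q=I-P_M$. Then $(1-\Sigma)^\nu(Q)$ has finite rank, and hence so do $B(P_M)=1-B(Q)$ and $D_M$. Moreover, $\rank B(Q)\leq1+\rank D_M$. Proposition \ref{P:count}, applied to the constant sequence $X_n=X_n'=Q$, gives the bound on the codimension.

Now suppose, for a contradiction, that $D_M$ has finite rank and $M$ has infinite codimension. Put $r=1+\rank D_M$. Take the points $a_n$ from Theorem \ref{T:boundary}, and let $Q=Q_n$ be the orthogonal projection of $A^2$ onto $A^2\ominus M_{a_n}$. We usually omit the index $n$. Each $Q$ has infinite rank, $\rank B(Q)\leq r$, and $B(Q)\to0$ in $L^2(dV\times dV)$. Since the kernel of $Q$ is a submodule,
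\begin{equation}\label{E:module}
Q(hg)=Q(h\,Qg)\qquad(h\in\Pol,\ g\in A^2).
\end{equation}

\smallskip
\emph{Step 1: the dominant directions.} We construct monomials $m_1,m_2,\dots$, independent of $n$, with the following property. Let $N_k$ be the span of $Qm_1,\dots,Qm_k$, with $N_0=\{0\}$. Let $Q^{(k)}=Q-P_{N_k}$ and $\epsilon_k=\|Q^{(k-1)}m_k\|$. Then
\begin{equation}\label{E:pivot}
\epsilon_k>0\quad\text{and}\quad\|Q^{(k-1)}p\|=O(\epsilon_k)\quad\text{for every }p\in\Pol.
\end{equation}
We write $e_k=Q^{(k-1)}m_k/\epsilon_k$ for the resulting orthonormal vectors.

Take $m_1=1$. By \eqref{E:module}, $\|Qp\|\leq\|p\|_\infty\|Q1\|$, which gives \eqref{E:pivot} for $k=1$. Suppose that $m_1,\dots,m_k$ have been chosen. Among the finitely many monomials $z_lm_j$ with $l\leq d$ and $j\leq k$, let $m_{k+1}$ be one that maximizes $\|Q^{(k)}(z_lm_j)\|$ for all $n$ in a set belonging to the ultrafilter.

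For $p\in\Pol$, write $P_{N_k}p=\sum_{j\leq k}c_jQm_j$. The $c_j$ solve the system
\[\sum_{j=i}^kc_j\,\frac{\inner{m_j}{e_i}}{\epsilon_i}=\frac{\inner{p}{e_i}}{\epsilon_i},\qquad1\leq i\leq k.\]
This system is triangular with ones on the diagonal, and all its data are $O(1)$ by \eqref{E:pivot}. So $c_j=O(1)$. In particular,
\[Q(z_lm_j)=\sum_{i\leq k}O(1)\,Qm_i+O(\epsilon_{k+1})\qquad(l\leq d,\ j\leq k).\]
We apply the contractions $QS_l$ repeatedly, starting from $Qm_1$ and using \eqref{E:module}. This gives a representation of the same kind for $Qp$ whenever $p$ is a monomial. Hence $\|Q^{(k)}p\|=O(\epsilon_{k+1})$. If $\epsilon_{k+1}$ were zero, $N_k$ would contain $Q\Pol$ and $Q$ would have finite rank. The construction is complete.

By \eqref{E:pivot}, $\epsilon_{k+1}=O(\epsilon_k)$, and the functions $e_k/\epsilon_k$ converge coefficientwise to a formal power series $f_k$. The inner product of $A^2$ pairs polynomials with formal power series. We have $\inner{m_j}{f_k}=0$ for $j<k$ and $\inner{m_k}{f_k}=1$, so the $f_k$ are linearly independent.

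\smallskip
\emph{Step 2: the scales are eventually comparable.} Suppose that $\epsilon_{k+1}=o(\epsilon_k)$ for some $k$. By \eqref{E:pivot}, the operators
\[X_n=\epsilon_k^{-2}Q=\epsilon_k^{-2}P_{N_k}+\epsilon_k^{-2}Q^{(k)}\]
satisfy the hypotheses of Proposition \ref{P:count}. For $j\leq k$ we have $\epsilon_k=O(\epsilon_j)$, and hence $f_j\in W(X)$. It follows that $k\leq r^{d/(d-1)}$.

From now on we fix an integer $k>r^{d/(d-1)}$ and put $\epsilon=\epsilon_{k+1}$. By what we have just shown, $\lim\epsilon_j/\epsilon>0$ for every $j>k$.

\smallskip
\emph{Step 3: the limit form.} By \eqref{E:pivot}, we may define a positive semidefinite form by
\[q(g,h)=\lim\epsilon^{-2}\inner{Q^{(k)}g}{h}\qquad(g,h\in\Pol).\]
Since $Q-Q^{(k)}$ has rank $k$, the rank of $B(Q^{(k)})$ is bounded independently of $n$. A bound on the rank is expressed by the vanishing of minors, so it passes to coefficientwise limits. Thus $B(q)$ has finite rank.

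For $j>k$ we have $Q^{(k)}\geq e_j\otimes e_j$, and therefore
\[q(h,h)\geq(\lim\epsilon_j/\epsilon)^2\,|\inner{h}{f_j}|^2.\]
So the null space of $q$ is annihilated by all the $f_j$ with $j>k$. It therefore has infinite codimension in $\Pol$.

\smallskip
\emph{Step 4: the symbols.} Fix $l\leq d$. Since $\dim N_k=k$, there is a polynomial $p_n$ in the single variable $z_l$, of degree at most $k$ and of norm one, that is orthogonal to $N_k$. Let $p=\lim p_n$, which is nonzero, and put
\[g_n=\epsilon^{-1}Qp_n=\epsilon^{-1}Q^{(k)}p_n.\]
By \eqref{E:pivot}, $\epsilon^{-1}Q^{(k)}$ has norm $O(1)$ on each finite dimensional space of polynomials. So $\|g_n\|=O(1)$, and the measures $|g_n|^2dV$ have a weak-star limit $\mu$ on $\overline\B$. We have
\[|g_n(\xi)|^2\leq\|g_n\|^2\,B(Q)(\xi,\xi)\,K(\xi,\xi).\]
The function $B(Q)$ is holomorphic in $(z,\bar w)$ and tends to zero in $L^2$, hence locally uniformly. Thus $\mu$ is carried by $\partial\B$.

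For $h\in\Pol$, identity \eqref{E:module} and Lemma \ref{L:commutator} give
\[\epsilon^{-1}Q(p_nh)=Q(hg_n)=hg_n+o(1).\]
Since $Q^{(k)}=Q-\sum_{j\leq k}e_j\otimes e_j$, we obtain
\begin{equation}\label{E:symbol}
q(pg,ph)=\int g\bar h\,d\mu-\sum_{j=1}^k\ell_j(g)\overline{\ell_j(h)},\qquad\text{where }\ell_j(h)=\lim\inner{hg_n}{e_j}.
\end{equation}
By Proposition \ref{P:support}, the support of $\mu$ lies in the union of a finite set and the zero set of $p$. Hence some nonzero polynomial $h$ in the variable $z_l$ vanishes on this support. Then \eqref{E:symbol} gives $q(phg,phg)\leq0$ for all $g\in\Pol$. Since $q$ is positive semidefinite, its null space contains the ideal $ph\,\Pol$.

This holds for each $l$. So the null space of $q$ contains an ideal generated by $d$ nonzero polynomials, one in each variable. Such an ideal has finite codimension, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
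(a) The Berezin transform of $\sum_jT_{f_j}T_{\bar g_j}$ is $\sum_jf_j(z)\overline{g_j(w)}$. It has finite rank, so Theorem \ref{T:main} applies.

(b) Let $f$ generate $M$. By Theorem \ref{T:main}, $A^2\ominus M$ is finite dimensional. If it is nonzero, it contains a joint eigenvector of the commuting operators $S_l^*$. Comparing Taylor coefficients shows that such a vector is a multiple of $K_w$ for some $w\in\B$, so $f(w)=0$. Since $d\geq2$, the function $f$ then has infinitely many zeros. The kernel functions at these points are linearly independent elements of $A^2\ominus M$, a contradiction.
\end{proof}

\section{Examples and limitations}\label{S:examples}

We first show that the exponent in Theorem \ref{T:main} is optimal.

\begin{proposition}
Let $M_k$ be the submodule of functions that vanish to order at least $k$ at the origin. Then $\codim M_k=\binom{k+d-1}{d}$, while $\rank D_{M_k}=O(k^{d-1})$ as $k\to\infty$.
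\end{proposition}

\begin{proof}
The codimension is the number of monomials of degree less than $k$. With $t=\inner{z}{w}$,
\[B(P_{M_k})=(1-t)^\nu\sum_{j\geq k}\binom{j+d}{d}t^j=1-(1-t)^\nu\sum_{j<k}\binom{j+d}{d}t^j.\]
This is a linear combination of $t^k,\dots,t^{k+d}$, and $t^j$ has rank $\binom{j+d-1}{d-1}$.
\end{proof}

\begin{remark}
Theorem \ref{T:main} fails for $d=1$. We pass to the upper half-plane, whose Bergman space consists of the functions $\int_0^\infty u(t)e^{itz}dt$ with $u\in L^2(dt/t)$. Those with $u=0$ on $(0,1)$ form a submodule of infinite codimension. The Berezin transform of its projection is
\[\frac{\int_1^\infty te^{it(z-\bar w)}\,dt}{\int_0^\infty te^{it(z-\bar w)}\,dt}=e^{i(z-\bar w)}\big(1-i(z-\bar w)\big),\]
which has rank two.
\end{remark}

\begin{remark}
The theorem also fails on the Hardy space of the ball, whose kernel has exponent $d$ in place of $d+1$. Nonconstant inner functions $\theta$ exist by Aleksandrov's theorem \cite{Al}, and the projection onto $\theta H^2$ has Berezin transform $\theta(z)\overline{\theta(w)}$. The difference between the two spaces is visible in \eqref{E:indicial}. The constant $s(d-s-2j)$ vanishes for $s=d$ and $j=0$, so Lemma \ref{L:sphere} has no Hardy space counterpart.
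\end{remark}

\begin{remark}
We have not settled the problem for the weighted measures $(1-|z|^2)^\gamma dV$ with $\gamma$ a positive integer. Lemma \ref{L:LT} has a version for these weights in \cite{LT}. However, \eqref{E:eta} uses the integrability of $|\Phi|^2$ with respect to the unweighted measure, and we do not have a substitute for it.
\end{remark}

\end{document}
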